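\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Global solutions of the defocusing complex short pulse equation\\ and their resolution into dark solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Cauchy problem for the defocusing complex short pulse equation on a plane wave of slope $m$. For $m<1$, we prove that all finite-energy data with $\sup|q_x|<1$ have global solutions, and that these resolve into dark solitons, uniformly in space and up to a local phase. No smallness, weighted decay or genericity is required, and the number of solitons may be infinite. In particular, the multi-dark soliton solutions are asymptotically stable. For $m\ge1$, we prove that every global solution can be made to break by a perturbation that is arbitrarily small in $C^1$.
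\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation presupposes a slowly varying envelope, so it is not suited to optical pulses of a few cycles. For such pulses Sch\"afer and Wayne obtained the short pulse (SP) equation \cite{SW}, and Feng introduced a complex version of it \cite{Feng}. In 2016, Feng, Ling and Zhu \cite{FLZ} proposed the defocusing complex short pulse (CSP) equation
\begin{equation}\label{csp}
q_{xt}+q-\tfrac12\left(|q|^2q_x\right)_x=0
\end{equation}
and constructed its $N$-dark soliton solution by the Darboux transformation. Feng, Maruno and Ohta \cite{FMO} recovered this solution from the KP hierarchy and related (\ref{csp}) to the complex sinh-Gordon equation.

Dark solitons travel on a plane wave. By the scaling $q\to cq(x/c,ct)$ and complex conjugation, we may take it to be
\begin{equation}\label{plane}
q=m\,\ee^{\ii(x+\Omega t)},\qquad \Omega=1+\tfrac12m^2 .
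\end{equation}
The number $m>0$ is the slope $|q_x|$ of the background. It equals $\beta/\gamma$ in the notation of \cite{FLZ}.

The explicit formulas do not tell us what happens to other initial data. On the zero background, global existence for small data and wave breaking are known for the SP equation \cite{PS,LPS}, and soliton resolution for the focusing CSP equation has been studied in weighted spaces \cite{LTY}. On a nonzero background, the closest work is that of Liu, Zhang, Wang and Qiao \cite{LZWQ}. They obtain long-time asymptotics, with rates, for compactly supported perturbations of finite-genus solutions of (\ref{csp}). They assume that a smooth global solution exists, that there is no discrete spectrum (hence no soliton), and that the band edges are nonresonant.

For the background (\ref{plane}) we remove all of these assumptions, and obtain the following results.
\begin{itemize}
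\item \textbf{Global existence (Theorem \ref{T1}).} If $m<1$, all finite-energy data with $\sup|q_x|<1$ have global solutions.
\item \textbf{Soliton resolution (Theorem \ref{T2}).} Each of these solutions resolves into dark solitons, one for each eigenvalue in the spectral gap.
\item \textbf{Sharpness (Theorem \ref{T3}).} If $m\ge1$, arbitrarily small $C^1$ perturbations of any global solution break in finite time.
\end{itemize}
Soliton resolution is known for the defocusing NLS equation with weighted data \cite{CJ}, and for the Benjamin--Ono equation through an explicit formula \cite{GGM,PT}. Our proof uses neither a Riemann--Hilbert problem nor such a formula. It borrows two ideas. The first is the theorem of Remling \cite{Rem}, based on \cite{BP}, that limits of spatial translates of an operator are reflectionless on the absolutely continuous spectrum. We need a version for translations in space-time, which we prove by a Hardy space argument (cf.\ \cite{VY} for Hardy spaces in scattering theory). The second, due to Deift and Killip \cite{DK}, is to control a square-integrable perturbation by a trace formula. Ours is the counterpart of the finite-density NLS formula in \cite{FT}.

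The paper is arranged as follows. In section II, we find two positive conserved energies and construct the global solution. The Weyl functions and the trace formula are treated in section III. In section IV, we identify the space-time limits of the solution and prove soliton resolution. Wave breaking is proved in section V, and section VI contains some remarks.

\section{Conservation laws and global solution of the defocusing CSP equation}

\subsection{Local solution}

We take initial data in the energy space
\[
X_m=\{q\in L^\infty\cap H^2_{\rm loc}:\ q_x-\ii q\in H^1(\R),\ |q|^2-m^2\in L^2(\R)\}.
\]
The phase of $q\ee^{-\ii x}$ need not converge at infinity. By a solution with data $q_0\in X_m$ we mean a distributional solution of (\ref{csp}) such that $q(t)-\ee^{\ii\Omega t}q_0$ is continuous in $H^2(\R)$ and vanishes at $t=0$. Then $q(t)\in X_m$.

\begin{lemma}\label{local}
For $m>0$ and $q_0\in X_m$ there is a unique solution on a maximal time interval. Near a finite endpoint of this interval, $\|q\|_\infty+\|q_x\|_\infty$ is unbounded.
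\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(0,2)$ equal to $1$ near $1$, and put $q_\flat=\chi(-\ii\partial_x)q_0$. The functions $q_0-q_\flat$, $q_\flat'-\ii q_\flat$ and $\partial_x^{-1}q_\flat+\ii q_\flat$ are obtained from $q_0'-\ii q_0\in H^1$ by the Fourier multipliers $(1-\chi)/(\ii(\xi-1))$, $\chi$ and $\chi/\xi$. Thus the first lies in $H^2$. The other two, and also $|q_\flat|^2-m^2$, lie in every $H^k$. With $q=\ee^{\ii\Omega t}q_\flat+u$, Eq.~(\ref{csp}) becomes $(u_t-G)_x+u=0$, where
\[
G=\tfrac12|q|^2u_x+\ee^{\ii\Omega t}\left[\tfrac12(|q|^2-m^2)q_\flat'+\tfrac12m^2(q_\flat'-\ii q_\flat)-(\partial_x^{-1}q_\flat+\ii q_\flat)\right].
\]
By the Fourier transform, this is equivalent to Duhamel's formula for the unitary group with symbol $\ee^{\ii t/\xi}$, which drops out of all Sobolev energy identities. The bracket belongs to $H^2$ and the coefficient of $u_x$ is real. Hence one integration by parts gives
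\[
\Big|\frac{d}{dt}\|u\|_{H^2}^2\Big|\le C(1+\|u\|_{H^2}^2),\qquad
\Big|\frac{d}{dt}\|u-\tilde u\|_{L^2}^2\Big|\le C\|u-\tilde u\|_{L^2}^2
\]
for two solutions $u,\tilde u$, where $C$ depends only on $q_0$ and their $W^{1,\infty}$ norms.

The rest is the usual energy method (cf.\ \cite{SW}). If $u(0)$ and $G$ are cut off to $|\xi|\le n$, the first estimate holds uniformly in $n$. The second, which then has an error $o(1)$, shows that the approximate solutions converge. The second estimate also gives uniqueness. The first gives the continuation criterion and, together with weak continuity, continuity in $H^2$.
\end{proof}

\subsection{Hodograph transformation and two positive energies}

As in \cite{FLZ}, set $s=-t$, define $x(y,s)$ by $x_s=\frac12|q|^2$, and put $\rho=x_y>0$ and $p=q_y=\rho q_x$. Then (\ref{csp}) turns into
\begin{equation}\label{ccd}
p_s=\rho q,\qquad \rho_s=\re(\bar qp)=\tfrac12(|q|^2)_y .
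\end{equation}
Consequently $\rho^2-|p|^2$ does not depend on $s$ \cite{FMO}.

Until the end of section IV we assume that $m<1$ and $\sup|q_0'|<1$, and we write $\nu=\sqrt{1-m^2}$. Choosing $dy=\nu^{-1}(1-|q_0'|^2)^{1/2}dx$ at $t=0$, we have
\begin{equation}\label{hyp}
\rho^2-|p|^2=\rho^2(1-|q_x|^2)=\nu^2
\end{equation}
as long as the solution exists. The plane wave becomes $q=m\ee^{\ii(y-s)}$, $\rho=1$.

Let $W=p_y-\ii(1+\nu)p/(\nu+\rho)$, and define $E_k=\int e_k\,dy$ by
\begin{align}
e_1&=|W|^2-\rho_y^2+\frac{2\nu(\rho-1)^2}{\nu+\rho},\label{e1}\\
e_2&=\rho\Big|q+\frac{\ii p}{\rho}\Big|^2+\frac{\nu^2(\rho-1)^2}{\rho}
=\rho(|q|^2+1+\nu^2)-2\im(\bar qp)-2\nu^2 .\label{e2}
\end{align}
Since $\rho\rho_y=\re(\bar pW)$, we have
\begin{equation}\label{coer}
|W|^2-\rho_y^2\ge\nu^2|W|^2/\rho^2\ge\nu^2(\ln\rho)_y^2 .
\end{equation}
So both densities are nonnegative. Both energies are finite, because $q_x-\ii q$, its $x$-derivative and $\rho-1$ are square integrable, and $W$ is bounded by a multiple of the sum of their moduli.

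\begin{theorem}\label{T1}
Let $0<m<1$, $q_0\in X_m$ and $\sup|q_0'|<1$. Then the solution is global, $E_1$ and $E_2$ are conserved, and
\[
\sup_{x,t}|q|<\infty,\qquad \sup_{x,t}|q_x|<1 .
\]
\end{theorem}

\begin{proof}
For each $y$, (\ref{ccd}) is a linear system for $(\rho,p)$ whose coefficient $q$ is $C^1$ in $y$. It may therefore be differentiated in $y$, for almost every $y$. Using (\ref{hyp}) we find
\[
\left(|p_y|^2-\rho_y^2\right)_s=2\nu^2\rho_y,\qquad
\left(\frac{\im(\bar pp_y)}{\nu+\rho}\right)_s=\left(\frac{\nu\im(\bar qp)}{\nu+\rho}\right)_y .
\]
On the other hand, expanding (\ref{e1}) gives
\[
e_1=|p_y|^2-\rho_y^2-2(1+\nu)\frac{\im(\bar pp_y)}{\nu+\rho}+2\nu\rho+{\rm const}.
\]
Hence $(e_1)_s$ is the $y$-derivative of a function of $\rho$, $|q|$ and $\im(\bar qp)$, which has the same limit at $y=\pm\infty$. Thus $E_1$ is conserved.

The first part of $E_2$ is $\int|v|^2dx$, where $v=q_x-\ii q$ satisfies
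\[
v_t+\partial_x^{-1}v=\tfrac12|q|^2v_x+\tfrac12(|q|^2)_xq_x
\]
in the Duhamel sense. This equation and (\ref{ccd}) give
\[
\frac{d}{dt}\int|v|^2dx=\frac12\int(|q|^2)_x(|q_x|^2-|q|^2)\,dx,\qquad
\frac{d}{dt}\int\frac{\nu^2(\rho-1)^2}{\rho}\,dy=\frac12\int(|q|^2)_x(m^2-|q_x|^2)\,dx .
\]
The sum is the integral of $-\frac14\partial_x(|q|^2-m^2)^2$, which vanishes. Thus $E_2$ is conserved.

By (\ref{e1}), (\ref{coer}) and $\rho\ge\nu$, the energy $E_1$ bounds $\ln\rho$ in $H^1$. So $\rho$ and $p$ are bounded, and (\ref{hyp}) keeps $|q_x|$ away from $1$. Finally, $q$ is uniformly Lipschitz in $y$, and by (\ref{e2}) $|q|$ is at most $1$ plus a function bounded in $L^2$. So $q$ is bounded, and Lemma \ref{local} applies.
\end{proof}

\subsection{Compactness and averaging}

Fix $E\ge E_1+E_2$. Let $\K$ be the set of all profiles $q(y)\in H^2_{\rm loc}$ with $E_1+E_2\le E$, where $p=q_y$ and $\rho=(\nu^2+|p|^2)^{1/2}$. The preceding bounds hold on $\K$, and $W$ is bounded in $L^2$. Since the energies are lower semicontinuous, $\K$ is compact in $C^1_{\rm loc}$. Its elements of zero energy are the plane waves $m\ee^{\ii(y+\theta)}$. In particular, every $q\in\K$ approaches this family as $y\to\pm\infty$.

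For a point $P=(y,s)$, we denote by $q^P=q(y+\cdot\,,s)\in\K$ the solution as seen from $P$.

\begin{lemma}\label{aver}
Let $F,G$ be continuous functions on $\K$, invariant under $q\to\ee^{\ii\theta}q$, with values $F^0,G^0$ at the plane wave. If $u_y=F(q^P)$ and $u_s=G(q^P)$, then $u(P)=F^0y+G^0s+o(|P|)$ as $|P|\to\infty$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, compactness provides $L,\eta>0$ such that $F$ and $G$ are within $\epsilon$ of $F^0$ and $G^0$ whenever the energy in $[-L,L]$ is less than $\eta$. For each $s$, this fails only for $y$ in a set of measure at most $2LE/\eta$. Hence the means of $F(q^P)$ and $G(q^P)$ over a $y$-interval of length $R$ tend to $F^0$ and $G^0$ as $R\to\infty$, uniformly in $s$. It follows that $u(y,s)-u(0,s)=F^0y+o(|y|)$ uniformly in $s$. Moreover, the mean of $u(\cdot,s)$ over $[0,R]$ differs from $u(0,s)$ by $O(R)$, and its $s$-derivative is arbitrarily close to $G^0$ when $R$ is large. So $u(0,s)=G^0s+o(|s|)$.
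\end{proof}

\section{Weyl functions and trace formula}

\subsection{Weyl solutions of the Lax pair}

After a rescaling of the spectral parameter, the Lax pair of \cite{FLZ} reads
\begin{equation}\label{lax}
\Psi_y=\frac{1}{2\lambda}U\Psi,\quad \Psi_s=\frac{\ii}{2}(\lambda\sigma_3+Q)\Psi,\qquad
U=\begin{bmatrix}-\ii\rho&\bar p\\ p&\ii\rho\end{bmatrix},\quad
Q=\begin{bmatrix}0&-\bar q\\ q&0\end{bmatrix}.
\end{equation}
Since $U$, $U_s$, $Q$ and $Q_y$ are continuous, (\ref{ccd}) yields a fundamental matrix $T(P;\lambda)$ with $T(0;\lambda)=I$ and $\det T=1$. It is holomorphic for $\lambda\ne0$, and $\|T\|\le\ee^{C|P|}$ locally uniformly in $\lambda$.

Put $[\Psi]=|\Psi_1|^2-|\Psi_2|^2$ and $H=\ii\sigma_3U$. The matrix $H$ is Hermitian, with eigenvalues $\rho\pm|p|\ge c>0$, and
\begin{equation}\label{form}
[\Psi]_y=-\frac{\im\lambda}{|\lambda|^2}\Psi^\dagger H\Psi,\qquad \Psi^\dagger H\Psi\ge\nu\,\big|[\Psi]\big| .
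\end{equation}
For real $\lambda$, $[\Psi]$ is independent of $P$, and $\sigma_1\bar\Psi$ is a solution whenever $\Psi$ is.

The $y$-equation is a canonical system in the limit point case \cite{RemBook}. So for $q\in\K$ and $\lambda\in\C_+$ it has unique solutions $\psi_\pm$, square integrable at $\pm\infty$, of the form
\[
\psi_+(0)=(1,f)^T,\qquad \psi_-(0)=(g,1)^T .
\]
The Weyl functions $f(\lambda;q)$ and $g(\lambda;q)$ are holomorphic in $\C_+$, and $|f|,|g|<1$. Each value is the common point of nested Weyl discs, which depend continuously on $q$. Hence $f$ and $g$ are continuous on $\K$. Under $q\to\ee^{\ii\theta}q$ they are multiplied by $\ee^{\ii\theta}$ and $\ee^{-\ii\theta}$. We shall also use
\begin{equation}\label{M}
M=\frac1{1-fg}\begin{bmatrix}1+fg&-2g\\ 2f&-1-fg\end{bmatrix},\quad h=M_{11},\quad
h_c=h+\frac{cM_{21}-\bar cM_{12}}2=\frac{(1+cf)(1+\bar cg)}{1-fg},
\end{equation}
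where $|c|=1$. We have $M\psi_\pm(0)=\pm\psi_\pm(0)$ and $\re h>0$. Also $\re h_c>0$, since $1/h_c=(1+cf)^{-1}+(1+\bar cg)^{-1}-1$.

For the plane wave, introduce
\[
\Gamma=(1-m,1+m),\quad \Sigma=\R\setminus\Gamma,\quad
\lambda=1+\frac m2\Big(\zeta+\frac1\zeta\Big),\quad r=\frac m2\Big(\zeta-\frac1\zeta\Big),\quad
\Theta(\lambda;P)=\frac r2\Big(\frac y\lambda+s\Big).
\]
The half-plane $\zeta\in\C_+$ corresponds to $\C\setminus\Sigma$, and its part $|\zeta|>1$ corresponds to $\lambda\in\C_+$. On the gap $\Gamma$ we have $r=\ii b$ with $b=\sqrt{m^2-(\lambda-1)^2}$. Note that $0$ is an interior point of $\Sigma$, because $m<1$. For $q=m\ee^{\ii\theta}$, $\theta=y-s$, the Weyl solutions and the matrix $M$ are
\begin{equation}\label{free}
\ee^{\ii\Theta-\ii\theta/2}\Big(1,\frac{q}{m\zeta}\Big)^T,\qquad
\ee^{-\ii\Theta+\ii\theta/2}\Big(\frac{\bar q}{m\zeta},1\Big)^T,\qquad
rM=(\lambda-1)\sigma_3+Q .
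\end{equation}

We return to the solution of Theorem \ref{T1}, and write $f_P=f(\lambda;q^P)$, $g_P=g(\lambda;q^P)$. Since $q$ is bounded, the $s$-equation preserves square integrability in $y$. Therefore
\begin{equation}\label{alpha}
T(P)\begin{bmatrix}1\\ f_0\end{bmatrix}=\alpha\begin{bmatrix}1\\ f_P\end{bmatrix},\qquad
T(P)\begin{bmatrix}g_0\\ 1\end{bmatrix}=\delta\begin{bmatrix}g_P\\ 1\end{bmatrix},\qquad
\alpha\delta\,(1-f_Pg_P)=1-f_0g_0 ,
\end{equation}
which defines $\alpha(\lambda;P)$ and $\delta(\lambda;P)$. They satisfy $(\ln\alpha)_y=(\bar pf_P-\ii\rho)/(2\lambda)$ and $(\ln\alpha)_s=\frac\ii2(\lambda-\bar qf_P)$. By Lemma \ref{aver} and (\ref{free}), for each $\lambda\in\C_+$,
\begin{equation}\label{growth}
\ln|\alpha|=-\im\Theta+o(|P|),\qquad \ln|\delta|=\im\Theta+o(|P|).
\end{equation}
The second relation follows from the first because $|1-f_Pg_P|$ is bounded below, by compactness.

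\subsection{Eigenvalues in the gap}

Let $q\in\K$. For large $|y|$, multiply $\Psi$ by $\ee^{\ii\sigma_3\arg q/2}$. The coefficient matrix of the $y$-equation then tends to a constant matrix with eigenvalues $\pm\ii r/(2\lambda)$, which is hyperbolic for $\lambda$ near $\Gamma$. By the roughness of exponential dichotomies \cite{Coppel}, the solutions bounded on either half-line form a one-dimensional space and decay exponentially. They are obtained by a contraction mapping, so they depend holomorphically on $\lambda$. For real $\lambda$ they satisfy $[\Psi]=0$. Hence $f$ and $g$ continue holomorphically across $\Gamma$, where $|f|=|g|=1$.

We call the zeros $\lambda_j$ of $1-fg$ in $\Gamma$ the \emph{eigenvalues}. They are the points of $\Gamma$ at which a bounded nonzero solution exists, and they can accumulate only at $1\pm m$. Since $\re h>0$ in $\C_+$, they are simple, and
\[
h=\frac{\ii w_j}{\lambda-\lambda_j}+O(1),\qquad w_j>0 .
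\]
By (\ref{alpha}), all the profiles $q^P$ have the same eigenvalues. Let $w_j(P)$ be the weight of $q^P$, and let $b_j=b(\lambda_j)$.

\begin{lemma}\label{eig}
(i) Let $q\in\K$, and let $\phi_j=\sqrt{w_j}\,\psi_+$ be the eigenfunction for $\lambda_j$. Then $|\phi_{j,1}(y)|^2$ is the weight of $q(y+\cdot)$, and $\int\phi_j^\dagger H\phi_j\,dy=4\lambda_j^2$.

(ii) $w_j(P)\le\exp\left(-b_j|y/\lambda_j+s|+o(|P|)\right)$ as $|P|\to\infty$.

(iii) If $q^{P_n}\to q_\infty$ in $\K$, every eigenvalue of $q_\infty$ is one of the $\lambda_j$, and the residues of $M$ at $\lambda_j$ converge. In particular, $\lambda_j$ is an eigenvalue of $q_\infty$ if and only if $\lim w_j(P_n)>0$.
\end{lemma}

\begin{proof}
At $\lambda_j$ the solutions $\psi_\pm$ differ by a factor of modulus one, so $|\alpha|=|\delta|$ there. Since $h+1=2/(1-fg)$, Eq.~(\ref{alpha}) gives $w_j(P)=w_j(0)|\alpha(\lambda_j;P)|^2$. This proves the first claim in (i).

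At $\lambda=\lambda_j+\ii\epsilon$, integrating (\ref{form}) over the two half-lines gives
\[
1-|fg|^2=\frac{\epsilon}{\lambda_j^2w_j}\int\phi_j^\dagger H\phi_j\,dy+o(\epsilon).
\]
On the other hand, $1-fg=2\epsilon/w_j+o(\epsilon)$. The second claim follows.

For (ii), the function $|P|^{-1}\left(\ln\|T(P)(1,f_0)^T\|+\im\Theta\right)$ is subharmonic near $\lambda_j$, and bounded above uniformly for $|P|\ge1$. By (\ref{growth}) and the symmetry $\lambda\to\bar\lambda$, it tends to zero at every nonreal point. The mean value inequality and Fatou's lemma show that its upper limit at $\lambda_j$ is at most zero. Thus $\ln|\alpha(\lambda_j;P)|\le-\im\Theta+o(|P|)$, and in the same way $\ln|\delta(\lambda_j;P)|\le\im\Theta+o(|P|)$. Together these give (ii).

For (iii), the measures in the Herglotz representations of $h_c(\lambda;q^{P_n})$ converge weakly to that of $h_c(\lambda;q_\infty)$. Within $\Gamma$ they are carried by the fixed discrete set $\{\lambda_j\}$. The entries of $M$ are linear combinations of the $h_c$.
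\end{proof}

\subsection{Trace formula}

\begin{lemma}\label{szego}
Let $q\in\K$. Then $\frac43\sum_jb_j^3\le E_2$. Moreover, $\ln(1-|f|^2)$ and $\ln(1-|g|^2)$ are integrable on every compact interval $I$ in the interior of $\Sigma\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose first that $q$ is a plane wave on each half-line $\pm y\ge R$. Normalize $\psi_\pm$ there by
\[
\psi_+=\ee^{\kappa y}\Big(1,\frac q{m\zeta}\Big)^T,\qquad \psi_-=\ee^{-\kappa y}\Big(\frac{\bar q}{m\zeta},1\Big)^T,\qquad \kappa=-\frac\ii2+\frac{\ii r}{2\lambda},
\]
and set $a(\zeta)=\det(\psi_+,\psi_-)/(1-\zeta^{-2})$. This function is meromorphic, except at the two real points where $\lambda=0$. It satisfies $a(\infty)=1$ and $|a(1/\bar\zeta)|=|a(\zeta)|$. For real $\zeta$ with $|\zeta|>1$, the constancy of $[\psi_\pm]$ gives
\begin{equation}\label{amod}
|a|^2=\frac{|1-fg|^2}{(1-|f|^2)(1-|g|^2)}\ge1 .
\end{equation}
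The zeros of $a$ in $\C_+$ are the finitely many points $\zeta_j=\ee^{\ii\varphi_j}$ with $\lambda_j=1+m\cos\varphi_j$.

For $\lambda\in\C_+$ we have $|\det(\psi_+,\psi_-)|^2\ge-[\psi_+][\psi_-]$. We evaluate this at $y=-R$, and integrate the inequality $[\psi_+]_y\le-\nu|\lambda|^{-2}\im\lambda\,[\psi_+]$ over $[-R,R]$. Near $\lambda=0$ the result is
\[
|a|^2\ge c\exp\left(-2R\im\frac{r+\nu}{\lambda}\right).
\]
Since $r=-\nu$ at $\lambda=0$, $|a|$ is bounded below in $\C_+$ near the two exceptional points.

Let $\Pi=\prod_j(\zeta-\zeta_j)/(\zeta-\bar\zeta_j)$. By the minimum principle, the harmonic function $\ln|a/\Pi|$ is nonnegative in $\C_+$. It is therefore the Poisson integral of a measure $d\mu(\xi)\ge\ln|a(\xi)|\,d\xi$, with equality near $0$ and $\infty$. By the symmetry of $|a/\Pi|$,
\begin{equation}\label{sym}
\int F(\xi)\,d\mu=\int F(1/\xi)\,\xi^{-2}\,d\mu .
\end{equation}

Next we expand $a$ in $\epsilon=1/(2\lambda)$. The ratio $f=\psi_{+,2}/\psi_{+,1}$ solves $f_y=\epsilon(p+2\ii\rho f-\bar pf^2)$, and $1/(m\zeta)=\epsilon+2\epsilon^2+O(\epsilon^3)$. Hence $f=\epsilon q+\epsilon^2f_2+O(\epsilon^3)$, where $f_2'=2\ii\rho q$ and $f_2(R)=2q(R)$. Evaluating the determinant at $y=-R$, we get
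\[
\ln a=-\int_{-R}^R\left[\epsilon(\bar pf-\ii\rho)-\kappa\right]dy-\epsilon^3\,\bar q(f_2-2q)\big|_{y=-R}+O(\epsilon^4),
\]
where $\kappa=-\ii(\epsilon+m^2\epsilon^2+2m^2\epsilon^3)+O(\epsilon^4)$. Integrating $\bar pf_2$ by parts cancels the boundary term, and leaves
\[
\ln a=\ii\epsilon\int(\rho-1)\,dy+\ii\epsilon^2\int\left(\im(\bar qp)-m^2\right)dy+2\ii\epsilon^3\int(\rho|q|^2-m^2)\,dy+O(\epsilon^4).
\]
Substitute $\epsilon=(m\zeta)^{-1}-2(m\zeta)^{-2}+(4-m^2)(m\zeta)^{-3}+\cdots$ and compare with (\ref{e2}). We obtain $\ln a=\ii\sum_{n\ge1}c_n\zeta^{-n}$, with $c_1,c_2,c_3$ real and
\[
c_3-c_1=2E_2/m^3 .
\]
In particular $\ln|a(\xi)|=O(\xi^{-4})$, so $\mu$ has a finite second moment. Expanding $\ln(a/\Pi)=(\pi\ii)^{-1}\int(\xi-\zeta)^{-1}d\mu$ at $\zeta=\ii\infty$ now gives
\[
c_n=\frac1\pi\int\xi^{n-1}d\mu-\frac2n\sum_j\sin n\varphi_j,\qquad n\le3 .
\]
With (\ref{sym}) and $b_j=m\sin\varphi_j$, we arrive at the trace formula
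\begin{equation}\label{trace}
E_2=\frac{m^3}{2\pi}\int_{|\xi|>1}(\xi^2-1)(1-\xi^{-4})\,d\mu+\frac43\sum_jb_j^3 .
\end{equation}

For general $q$, keep $q$ on $[-L,L]$. On the two adjacent unit intervals, use a fixed cutoff to join it to the plane waves with the phases of $q(\pm L)$. The truncated profiles $q_L$ lie in a fixed compact set of the same type as $\K$. They converge to $q$, and $E_2(q_L)\to E_2(q)$. By weak convergence of the Herglotz measures of $h$, each eigenvalue of $q$ is a limit of eigenvalues of $q_L$. So (\ref{trace}) gives the first assertion.

By (\ref{trace}), $\int_I\ln|a|\,d\lambda$ is bounded uniformly in $L$. So is $\int_I\ln(2/|1-fg|)\,d\lambda$, because the integrand is the boundary value of a positive harmonic function whose value at $\lambda=\ii$ is bounded. By (\ref{amod}), the integrals of $-\ln(1-|f|^2)$ and $-\ln(1-|g|^2)$ over $I$ are then bounded. The boundary values of $f$ and $g$ converge weakly, and $-\ln(1-|z|^2)$ is convex, so these bounds pass to the limit.
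\end{proof}

\section{Resolution into one- and multi-dark solitons}

\subsection{One-dark soliton solution}

For $\lambda_j\in\Gamma$, the one-dark soliton of \cite{FLZ} has the profile
\begin{equation}\label{sol}
q=\ee^{\ii(y+\theta)}(\lambda_j-1+\ii b_j\tanh\eta),\qquad \eta=\frac{b_j(y-y_0)}{2\lambda_j},\qquad
\rho=1-\frac{b_j^2}{2\lambda_j}\operatorname{sech}^2\eta .
\end{equation}
In the original variables it is, up to a constant phase and a translation, $m\ee^{\ii(x+\Omega t)}D_j(x-v_jt)$, where
\begin{equation}\label{D}
D_j(\xi)=\frac{\lambda_j-1+\ii b_j\tanh\eta}{m}\,\ee^{\ii b_j\tanh\eta},\qquad
\xi=\frac{2\lambda_j}{b_j}\eta-b_j\tanh\eta,\qquad v_j=\lambda_j-\frac{m^2}2 .
\end{equation}
Since $d\xi/d\eta\ge(\lambda_j^2+\nu^2)/b_j$, the envelope $D_j$ is smooth. It tends to constants of modulus one at $\pm\infty$, and
\begin{equation}\label{small}
1-|D_j|+|D_j'|\le Cb_j^2 ,
\end{equation}
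where $C$ depends only on $m$.

We call $q\in\K$ \emph{reflectionless} if, for every translate of $q$, the boundary values satisfy $f=\bar g$ almost everywhere on $\Sigma$.

\begin{proposition}\label{class}
A reflectionless profile without eigenvalues is a plane wave. A reflectionless profile with exactly one eigenvalue $\lambda_j$ is the soliton (\ref{sol}), and the weight of $q(y+\cdot)$ is $\frac12b_j\operatorname{sech}^2\eta$.
\end{proposition}

\begin{proof}
Almost everywhere on $\Sigma$ we have $fg\ne1$, and hence $h_c=|1+cf|^2/(1-|f|^2)>0$. On $\Gamma$, $h_c$ is purely imaginary and monotone. It has at most one pole there, and so at most two zeros. Thus $\arg h_c$ is a step function on $\R$, equal to $0$ on $\Sigma$ and to $\pm\pi/2$ on $\Gamma$. The bounded harmonic function $\arg h_c$ is the Poisson integral of this step function, which determines $h_c$ up to a positive factor. It follows that $rh_c$ is a real rational function. It is $O(\lambda)$ at infinity, and its only possible finite pole is a simple one at $\lambda_j$. So, for the translate $q(y+\cdot)$,
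\[
rM=\lambda M_1+M_0+\frac{Z}{\lambda-\lambda_j},\qquad Z=\begin{bmatrix}z&-\bar d\\ d&-z\end{bmatrix},\qquad z=-b_jw_j ,
\]
with $Z=0$ if there is no eigenvalue.

Comparing coefficients in $2\lambda M_y=[U,M]$ gives
\[
M_1'=0,\qquad 2M_0'=[U,M_1],\qquad 2Z'=[U,M_0],\qquad 2\lambda_jZ'=[U,Z].
\]
As $y\to+\infty$, continuity on $\K$ and (\ref{free}) show that $M_1\to\sigma_3$, $M_0-Q\to-\sigma_3$ and $Z\to0$. Since $[U,\sigma_3]=2Q_y$, we conclude that $M_1=\sigma_3$ and $M_0=Q-\sigma_3$. The last two differential equations and the identity $M^2=I$ now yield
\begin{equation}\label{alg}
d'=\ii\rho q-p,\quad \lambda_jd'=\ii\rho d+zp,\quad 2z=|q|^2-m^2,\quad |d|=|z|,\quad \re(\bar qd)=(\lambda_j-1)z .
\end{equation}
If $Z=0$, then $|q|=m$ and $p=\ii\rho q$. By (\ref{hyp}) we get $\rho=1$, so $q$ is a plane wave.

Otherwise $z<0$ everywhere. We can write $d=z\ee^{\ii\chi}$ and $q=\ee^{\ii\chi}(\lambda_j-1+\ii\tau)$ with $\chi$ and $\tau$ real. Then
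\[
2z=\tau^2-b_j^2,\qquad p\,\ee^{-\ii\chi}=-\chi'\tau+\ii\left(\tau'+(\lambda_j-1)\chi'\right).
\]
Multiply the first two equations in (\ref{alg}) by $\ee^{-\ii\chi}$ and take imaginary parts. This gives $\rho=\chi'-\tau'$ and $\lambda_j\tau'=-z\chi'$. Substitution yields $\rho^2-|p|^2=\nu^2\chi'^2$, so $\chi'=\pm1$. Since $\rho=\chi'(1+z/\lambda_j)>0$ and $z\to0$ at infinity, $\chi'=1$. Therefore $2\lambda_j\tau'=b_j^2-\tau^2>0$, whence $\tau=b_j\tanh\eta$ and $w_j=-z/b_j=\frac12b_j\operatorname{sech}^2\eta$.
\end{proof}

\subsection{Limits of the solution in space-time}

\begin{proposition}\label{limit}
If $|P_n|\to\infty$ and $q^{P_n}\to q_\infty$ in $\K$, then $q_\infty$ is a plane wave or the soliton (\ref{sol}) for one of the eigenvalues of $q_0$.
\end{proposition}

\begin{proof}
We may assume that $P_n/|P_n|\to\hat P=(\hat y,\hat s)$. By Lemma \ref{eig}, an eigenvalue of $q_\infty$ is one of the $\lambda_j$ and satisfies $\hat y+\lambda_j\hat s=0$. So there is at most one. By Proposition \ref{class}, it remains to prove that $f_\infty=\bar g_\infty$ almost everywhere on $\Sigma$. The translates of $q_\infty$ are limits of the same kind, so they need no separate argument.

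Continue $\hat\Theta(\lambda)=\Theta(\lambda;\hat P)$ from $\C_+$ across the interior of $\Sigma\setminus\{0\}$, where it is real. It has finitely many critical points. Let $\lambda_*$ be any other point of this open set, and let $\Delta$ be a small disc centred at $\lambda_*$. Put $I=\Delta\cap\R$ and $\Delta^+=\Delta\cap\C_+$. An index $n$ will denote the value at $P_n$. We use standard facts on outer functions \cite{Garnett}.

\emph{Step 1: bounded factors.} Almost everywhere on $I$, the constancy of $[\psi_\pm]$ gives
\[
|\alpha_n|^2(1-|f_n|^2)=1-|f_0|^2,\qquad |\delta_n|^2(1-|g_n|^2)=1-|g_0|^2 .
\]
Together with (\ref{alpha}) and $\re h_n=(1-|f_ng_n|^2)/|1-f_ng_n|^2$, this implies
\begin{equation}\label{bounds}
1-|f_0|^2\le|\alpha_n|^2\le\frac{4\re h_n}{1-|g_0|^2},\qquad
1-|g_0|^2\le|\delta_n|^2\le\frac{4\re h_n}{1-|f_0|^2}.
\end{equation}
Also $\int\re h_n\,(1+\lambda^2)^{-1}d\lambda\le\pi\re h_n(\ii)\le C$. By Lemma \ref{szego}, $\ln|\alpha_n|$ and $\ln|\delta_n|$ are therefore bounded in $L^1(I)$.

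Let $A_n$, $B_n$ and $\omega$ be outer functions in $\C_+$ with modulus $1$ on $\R\setminus I$, and with
\[
|A_n|=|\alpha_n|,\qquad |B_n|=|\delta_n|,\qquad |\omega|^2=(1-|f_0|^2)(1-|g_0|^2)\qquad\text{on } I .
\]
By (\ref{bounds}), $\omega A_n$ and $\omega B_n$ are bounded in the Hardy space $\mathcal H^2$ of $\C_+$ with weight $(1+\lambda^2)^{-1}$, and $|A_n|,|B_n|\ge|\omega|$. Along a subsequence, $\omega A_n\to\mathcal A\ne0$ and $\omega B_n\to\mathcal B\ne0$, both weakly in $\mathcal H^2$ and locally uniformly.

The function
\[
V_n=\frac{\alpha_n\delta_n}{A_nB_n}=\frac{1-f_0g_0}{(1-f_ng_n)A_nB_n}
\]
is outer and has modulus one on $I$. On $\R\setminus I$, $\ln|V_n|$ is bounded in $L^1((1+\lambda^2)^{-1}d\lambda)$. So $V_n$ continues to $\Delta$, and along a further subsequence $V_n\to V$ locally uniformly there.

\emph{Step 2: the oscillating factor.} Put $\Phi_n=\alpha_n/A_n$. Since $\|T\|\le\ee^{C|P|}$, Eq.~(\ref{alpha}) gives
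\[
\ln|1-f_0g_0|-C|P_n|\le\ln|\alpha_n|\le C|P_n|\qquad\text{in }\Delta^+ .
\]
As $1-f_0g_0$ is outer, $\ln|\alpha_n|$ is the Poisson integral in $\Delta^+$ of its boundary values. The same is then true of $\ln|\Phi_n|$. The boundary values of the latter vanish on $I$, and have $L^1$ norm $O(|P_n|)$ with respect to harmonic measure. By odd reflection, the functions $|P_n|^{-1}\ln|\Phi_n|$ are harmonic and locally uniformly bounded in $\Delta$. By (\ref{growth}), they converge to $-\im\hat\Theta$ in $\Delta^+$. Hence they converge, with their derivatives, locally uniformly in $\Delta$.

Suppose that $\hat\Theta'(\lambda_*)>0$. On a smaller closed disc $\Delta'$ centred at $\lambda_*$, and for large $n$, we then have
\begin{equation}\label{decay}
|\Phi_n(\lambda)|\le\ee^{-c|P_n|\im\lambda}\qquad(\im\lambda\ge0).
\end{equation}
Let $I'=\Delta'\cap\R$. We claim that $\Phi_n^2F_n\to0$ weakly in $L^2(I')$ whenever $F_n$ is bounded in $\mathcal H^2$. It suffices to test against a polynomial. By Cauchy's theorem, the integral over $I'$ can be moved to the upper semicircle of $\Delta'$. There $|F_n|\le C(\im\lambda)^{-1/2}$, which is integrable. The claim follows from (\ref{decay}) by dominated convergence.

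\emph{Step 3: passage to the limit.} On $I$, the solution $\sigma_1\bar\psi_+$ is a combination of $\psi_-$ and $\psi_+$, with coefficients that can be computed at $P=0$:
\[
\bar\alpha_n\begin{bmatrix}\bar f_n\\ 1\end{bmatrix}=k_1\delta_n\begin{bmatrix}g_n\\ 1\end{bmatrix}+k_2\alpha_n\begin{bmatrix}1\\ f_n\end{bmatrix},\qquad
k_1=\frac{1-|f_0|^2}{1-f_0g_0},\quad k_2=\frac{\bar f_0-g_0}{1-f_0g_0}.
\]
Here $|k_1|\le2$ and $|k_2|\le1$. Multiplying by $|\omega|^2\Phi_n$ and using $|\Phi_n|=1$ on $I$, we obtain
\[
\omega\;\overline{\omega A_n}\begin{bmatrix}\bar f_n\\ 1\end{bmatrix}
=\bar\omega k_1V_n\,\omega B_n\begin{bmatrix}g_n\\ 1\end{bmatrix}
+\bar\omega k_2\,\Phi_n^2\,\omega A_n\begin{bmatrix}1\\ f_n\end{bmatrix}.
\]
By Step 2, the last term tends weakly to zero in $L^2(I')$. The products $\omega A_nf_n$ and $\omega B_ng_n$ are bounded in $\mathcal H^2$ and converge locally uniformly in $\C_+$, so their boundary values converge weakly. Therefore
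\[
\omega\bar{\mathcal A}\begin{bmatrix}\bar f_\infty\\ 1\end{bmatrix}=\bar\omega k_1V\mathcal B\begin{bmatrix}g_\infty\\ 1\end{bmatrix}\qquad\text{on } I' .
\]
Since $\omega\mathcal A\ne0$ almost everywhere, $g_\infty=\bar f_\infty$ almost everywhere on $I'$.

If $\hat\Theta'(\lambda_*)<0$, then (\ref{decay}) holds for $\delta_n/B_n$ in place of $\Phi_n$. The same argument then applies to $\sigma_1\bar\psi_-$, with the roles of $(f,\alpha,A)$ and $(g,\delta,B)$ exchanged.
\end{proof}

\subsection{Multi-dark soliton asymptotics}

The phase of a finite-energy solution can drift over long distances. We therefore compare functions of $x$ by
\[
\operatorname{dist}(q,\tilde q)=\sup_{x_0\in\R}\ \inf_{\theta\in\R}\ \|q-\ee^{\ii\theta}\tilde q\|_{C^1[x_0-1,\,x_0+1]} .
\]
This distance dominates $\sup_x\big||q|-|\tilde q|\big|$.

\begin{theorem}\label{T2}
Let $0<m<1$, $q_0\in X_m$ and $\sup|q_0'|<1$. Let $\lambda_1,\lambda_2,\dots$ be the $N\in\{0,1,\dots,\infty\}$ eigenvalues of $q_0$, ordered so that $b_1\ge b_2\ge\cdots$. Then $\sum_jb_j^3\le\frac34E_2$. There are functions $x_j(t)=v_jt+o(|t|)$ such that, for every finite $J\le N$,
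\begin{equation}\label{main}
\limsup_{t\to\pm\infty}\ \operatorname{dist}\Big(q(\cdot,t),\ m\ee^{\ii x}\prod_{j=1}^JD_j\big(x-x_j(t)\big)\Big)\le Cb_{J+1}^2 .
\end{equation}
Here $D_j$ and $v_j$ are given by (\ref{D}), $C$ depends only on $m$, and $b_{N+1}=0$ if $N$ is finite.
\end{theorem}

Thus the distance tends to zero if $J=N<\infty$. If $N=\infty$, it tends to zero when $J$ grows slowly enough with $|t|$.

\begin{proof}
The bound on $\sum b_j^3$ is contained in Lemma \ref{szego}. Since $w_j(y,s)\to0$ as $y\to\pm\infty$, we can choose a point $Y_j(s)$ at which $w_j(\cdot,s)$ is maximal.

\emph{Each eigenvalue produces a soliton.} Let $|s_n|\to\infty$ and $P_n=(Y_j(s_n),s_n)$, and suppose that $q^{P_n}\to q_\infty$. Normalize the eigenfunction of $q^{P_n}$ by $\Psi_1(0)=1$. By Lemma \ref{eig}(i) and the choice of $Y_j$, it satisfies $|\Psi_1|=|\Psi_2|\le1$ on $\R$. A subsequence converges to a bounded nonzero solution for $q_\infty$, so $\lambda_j$ is an eigenvalue of $q_\infty$. By Proposition \ref{limit}, $q_\infty$ is the soliton (\ref{sol}). By Lemma \ref{eig}(iii), its weight is maximal at the origin, so $y_0=0$.

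In particular $w_j(Y_j(s),s)\to b_j/2$. Lemma \ref{eig}(ii) then forces $Y_j(s)=-\lambda_js+o(|s|)$. Lemma \ref{aver} gives $x(y,s)=y+\frac12m^2s+o(|P|)$. Hence
\[
x_j(t):=x\big(Y_j(-t),-t\big)=v_jt+o(|t|).
\]

\emph{It produces only one.} Suppose that $q^{(y_n,s_n)}$ also tends to a soliton with eigenvalue $\lambda_j$, and that $|y_n-Y_j(s_n)|\to\infty$. The density $\phi_j^\dagger H\phi_j$ is a linear function of the residue of $M$, with coefficients given by $\rho$ and $p$. By Lemma \ref{eig}(iii) it converges pointwise, near both $y_n$ and $Y_j(s_n)$, to the density of a soliton. By Lemma \ref{eig}(i), each of these two densities has integral $4\lambda_j^2$. Fatou's lemma now gives $4\lambda_j^2\ge8\lambda_j^2$, a contradiction.

\emph{Proof of (\ref{main}).} Take any points $(x^{(n)},t_n)$ with $|t_n|\to\infty$, and let $P_n=(y_n,s_n)$ be their hodograph coordinates. Pass to a subsequence along which $q^{P_n}\to q_\infty$, and each $y_n-Y_j(s_n)$ with $j\le J$ converges in $[-\infty,\infty]$. Since $dx=\rho\,dy$ and $\nu\le\rho\le C$, the convergence of the profiles also holds in $C^1_{\rm loc}$ in the variable $x-x^{(n)}$. The velocities $v_j$ are distinct, so at most one of the $J$ limits is finite.

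If the $j$-th limit is finite, then $q_\infty$ is the $j$-th soliton centred at the corresponding position. The other factors in (\ref{main}) become constants of modulus one near $x^{(n)}$. So the local distance tends to zero.

If no limit is finite, the product in (\ref{main}) becomes a constant of modulus one near $x^{(n)}$. By the previous paragraph on uniqueness and Proposition \ref{limit}, $q_\infty$ is a plane wave or a soliton with index $j>J$. By (\ref{small}), the local distance has upper limit at most $Cb_{J+1}^2$.
\end{proof}

\begin{corollary}
Let $q_0^*$ satisfy the hypotheses of Theorem \ref{T2} and have $N<\infty$ eigenvalues $\lambda_j^*$. For every small $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $q_0\in X_m$ and $\operatorname{dist}(q_0,q_0^*)<\epsilon'$, then the solution is global, it has exactly one eigenvalue within $\epsilon$ of each $\lambda_j^*$, and all its other eigenvalues have $b_j<\epsilon$. In particular, (\ref{main}) holds with $J=N$ and right-hand side $C\epsilon^2$.
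\end{corollary}

\begin{proof}
Let $\operatorname{dist}(q_0^{(n)},q_0^*)\to0$. Then $\sup|\partial_xq_0^{(n)}|<1$ for large $n$, and after constant phase rotations the profiles converge to $q_0^*$ in $C^1_{\rm loc}$. The rotated coefficient matrix of section III B depends only on $|q|$ and $\bar qq_x$. It is therefore uniformly close to its constant limit for $|y|\ge Y$ and $n\ge n_0$. So the contraction mapping for the decaying solutions converges uniformly in $n$, and $fg$ converges uniformly near each compact subset of $\Gamma$. The zeros of $1-fg$ are real, and those of the limit are simple. Hurwitz's theorem completes the proof.
\end{proof}

The corollary applies to the $N$-dark soliton solution of \cite{FLZ} when $m<1$. With our normalization and the Cauchy determinants expanded, that solution is
\[
q=m\ee^{\ii(y-s)}\frac{\tau_1}{\tau_0},\quad x=y+\frac{m^2}2s-2(\ln\tau_0)_s,\quad
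\tau_k=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}\ee^{-2\eta_j-2\ii k\varphi_j}\prod_{\substack{j,l\in S\\ j<l}}\frac{\sin^2\frac{\varphi_j-\varphi_l}2}{\sin^2\frac{\varphi_j+\varphi_l}2}.
\]
Here the $\varphi_j\in(0,\pi)$ are distinct, $\lambda_j=1+m\cos\varphi_j$, and $\eta_j=\frac12b_j(s+y/\lambda_j)+{\rm const}$. It tends exponentially to plane waves as $y\to\pm\infty$, and also as $s\to\infty$ for fixed $y$. Hence (\ref{hyp}) holds, $\rho$ never vanishes, and this is a solution in the sense of Theorem \ref{T1}. For large $|s|$ the sums $\tau_k$ reduce to their dominant terms, and the solution separates into the $N$ solitons (\ref{sol}). By Theorem \ref{T2}, its eigenvalues are therefore exactly $\lambda_1,\dots,\lambda_N$. So every multi-dark soliton with $m<1$ is asymptotically stable in the sense of the corollary.

\section{Wave breaking on a steep background}

Smooth dark solitons exist also for $m\ge1$ \cite{FLZ}. We show that none of them is stable against wave breaking.

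\begin{theorem}\label{T3}
Let $m\ge1$, and let $q^*$ be a solution for all $t\ge0$ with data $q_0^*\in X_m$. For every $\epsilon>0$ there is $u_0\in C_c^\infty(\R)$ with $\|u_0\|_{C^1}+\|u_0\|_{H^1}\le2\epsilon$ such that the solution $q$ with data $q_0^*+u_0$ has a lifespan $t_*\le2/\sqrt{m\epsilon}$. As $t\uparrow t_*$, $q$ stays bounded and $\|q_x\|_\infty$ is unbounded.
\end{theorem}

\begin{proof}
Put $t_\epsilon=2/\sqrt{m\epsilon}$, and label the characteristics of both solutions by $y=x$ at $t=0$. Then (\ref{ccd}) holds, with $\rho=1$ initially.

Consider first (\ref{ccd}) with the prescribed coefficient $q=m\ee^{\ii(\theta-s)}$ and the initial values $\rho=1$, $p=\ii(m+\epsilon)\ee^{\ii\theta}$. Writing $p=(p_1+\ii p_2)\ee^{\ii(\theta-s)}$, we have
\[
p_1'=m\rho-p_2,\qquad p_2'=p_1,\qquad \rho'=mp_1 .
\]
Hence $p_1''=(m^2-1)p_1$ and $\rho''=-m\epsilon\cosh(s\sqrt{m^2-1})\le-m\epsilon$. Since $\rho'(0)=0$, we get $\rho\le-1$ at $s=-t_\epsilon$.

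Now $q^*(t)-\ee^{\ii\Omega t}q_0^*$ tends to zero at infinity, uniformly on $[0,t_\epsilon]$. So along the characteristic of $q^*$ from a distant point $y_0$, the solution $q^*$ is as close as we wish to $m\ee^{\ii(\theta-s)}$ with $\theta=\arg q_0^*(y_0)$. Likewise $\partial_xq_0^*(y_0)$ is close to $\ii m\ee^{\ii\theta}$. Fix $y_0$ so that the solution of (\ref{ccd}) with this coefficient $q^*$, and with initial values $\rho=1$, $p=\partial_xq_0^*(y_0)+\ii\epsilon\ee^{\ii\theta}$, has $\rho\le-\frac12$ at $s=-t_\epsilon$. Set
\[
u_0(x)=\ii\epsilon\ee^{\ii\theta}\,\ell\,\chi\big((x-y_0)/\ell\big),\qquad \chi\in C_c^\infty(-1,1),\quad |\chi'|\le\chi'(0)=1 .
\]
For small $\ell$ this satisfies the required bound.

Let $u=q-q^*$, taken at the same point $(x,t)$. We claim that $\|u\|_\infty\le C\ell^{1/3}$ for $0\le t<t_*$, $t\le t_\epsilon$, with $C$ independent of $\ell$. Suppose that $\|u\|_\infty\le\eta$ up to some such time, where $\eta$ is small. Since $q^*$ is Lipschitz, the characteristics of the two solutions differ by $O(\eta)$, and so do the coefficients in (\ref{ccd}).

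For $|y-y_0|\ge\ell$, the pair $(\rho,p)$ is then within $O(\eta)$ of $(\rho^*,p^*)$. As $\rho^*$ is bounded below, $|q_x|\le C$ on these characteristics, provided that $\eta$ is less than a constant independent of $\ell$. For $|y-y_0|<\ell$ we still have $\rho+|p|\le C$. So the integral of $1+|q_x|$ over the corresponding $x$-interval is at most $C\ell$. It follows that
\[
\frac{d}{dt}\|u\|_{L^2}^2\le C\int(1+|q_x|)|u|^2dx\le C\|u\|_{L^2}^2+C\ell,\qquad
|u(x)-u(x')|\le C(|x-x'|+\ell).
\]
The first inequality gives $\|u\|_{L^2}^2\le C\ell$, and the second then gives $\|u\|_\infty\le C\ell^{1/3}$. For small $\ell$ this is less than $\eta/2$, and the claim follows by continuity in $t$.

If $t_*>t_\epsilon$, the claim and our choice of $y_0$ give $\rho(y_0,-t_\epsilon)<0$ for small $\ell$. This is impossible, because $\rho=\exp\int_0^s\frac12(|q|^2)_x\,ds'>0$ while the solution exists. Hence $t_*\le t_\epsilon$, and $q$ stays bounded. By Lemma \ref{local}, $\|q_x\|_\infty$ is unbounded.
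\end{proof}

\section{Conclusions and discussions}

We have shown that the slope of the background decides the role of the dark solitons of the defocusing CSP equation. For $m<1$, they describe the long-time behaviour of every finite-energy solution with $\sup|q_x|<1$. Their number, depths and velocities can be read off from the eigenvalues of the initial data. The condition $\sup|q_x|<1$ is open in $C^1$, so small perturbations never cause breaking. For $m\ge1$, which is the range that contains the cuspons and loops of \cite{FLZ}, arbitrarily small $C^1$ perturbations make even the smooth solitons break.

The method gives no rate of convergence, and it does not determine the corrections $x_j(t)-v_jt$. In this respect it complements the steepest descent analysis of \cite{LZWQ}, which gives rates for a much smaller class of perturbations and also covers backgrounds of higher genus. Two further questions are left open. One is the extension of Theorem \ref{T2} to those backgrounds. The other is the fate of data with $m<1$ whose slope reaches $1$ somewhere.

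\end{document}
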